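\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZFA}{\mathbf{ZFA}}
\newcommand{\ZFC}{\mathbf{ZFC}}
\newcommand{\AFA}{\mathbf{AFA}}
\newcommand{\TSD}{\mathbf{T}_{SD}}
\newcommand{\TD}{\mathbf{T}_{D}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\ep}{\mathrel{\epsilon}}

\title{Axioms for Membership Graphs via an Internal Final Coalgebra Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  \noindent The paper studies the undirected graphs that underlie
  models of set theory with the Anti-Foundation Axiom. We show that,
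  if single and double edges are told apart, the graph interprets the
  model from which it came. The interpretation makes sense for any
  graph satisfying a short list of axioms and schemes, and these are
  proved to axiomatise the theory of such graphs. The completions of
  this theory correspond bijectively to those of $\ZFC$. We also
  axiomatise the graphs formed by the double edges alone. This solves
  three problems of Adam-Day, Howe and Mennuni.
\end{abstract}

\section{Introduction}

\begin{quote}
  {\it Axiomatise the theory of the double-membership graphs of models
  of Anti-Foundation. Do the same for their single-double-membership
  graphs, and characterise the completions of the latter theory.}
  \begin{flushright}
    -- three problems of Adam-Day, Howe and Mennuni, 2023 (paraphrased)
  \end{flushright}
\end{quote}

A countable model of $\ZFC$ loses all its individuality when the
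direction of membership is forgotten: what remains is always the
random graph \cite{cameron97}. Adam-Day and Cameron
\cite{adamdaycameron21} examined the same operation for the theory
$\ZFA$, in which Foundation is replaced by the Anti-Foundation Axiom
$\AFA$ \cite{fortihonsell83,aczel88}. Two sets may then belong to each
other, so that there are double edges as well as single ones. If the
two kinds are not distinguished, one obtains the random graph with
loops. If they are, one obtains the \emph{SD-graph} of the model, and
keeping only the double edges gives its \emph{D-graph}. Adam-Day, Howe
and Mennuni \cite{adamdayhowemennuni23} proved that there are
continuum many countable D-graphs, described their connected
components, and showed that two models have elementarily equivalent
D-graphs exactly when they satisfy the same consistency statements.
They left the three problems above, which to our knowledge have
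remained open.

This paper solves all three. We give explicit recursive theories
$\TSD$ and $\TD$ whose models are, up to elementary equivalence,
exactly the SD-graphs and the D-graphs of models of $\ZFA$
(Theorems~\ref{thm:sd} and~\ref{thm:d}). We also show that the
completions of $\TSD$ are in a natural bijection with those of $\ZFC$
(Corollary~\ref{cor:completions}).

The last answer is very different from the one for D-graphs. The
single edges look random, and the direction of an edge cannot be
defined from the graph. Nevertheless, \emph{the SD-graph of a model
interprets that model}, so that two models with isomorphic SD-graphs
are isomorphic. The reason is that the two kinds of edges do
complementary jobs. The double edges at a vertex form a set, and so
they provide a notion of smallness. The single edges are so plentiful
that they code every relation between small sets. This is enough to
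carry out, inside the graph, Aczel's construction of the final
coalgebra of the powerclass functor \cite{aczel88}: one takes all
small coalgebras together, and divides by the largest bisimulation.

To obtain an axiomatisation, we perform this construction in an
arbitrary model of $\TSD$, prove that it yields a model of $\ZFA$, and
compare the SD-graph of the latter with the graph we began with. The
ingredients of the first two steps are not ours. Deriving the axioms
of set theory from a fixpoint of the powerclass functor goes back to
Rieger \cite{rieger57}, and doing so from axioms on smallness is the
method of Joyal and Moerdijk \cite{joyalmoerdijk95}. Van den Berg and
De Marchi \cite{vandenbergdemarchi07} internalised Aczel's
construction in that setting, using a sum over a generating family of
coalgebras, and deduced $\AFA$ from finality; we use the same devices
for Collection and $\AFA$. Shulman \cite{shulman19} gives a general
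account of models made of graphs modulo bisimulation. What we add is a
way of expressing these constructions in an undirected graph, a list
of axioms that supports them, and the proof that the list is complete.

Section~\ref{sec:small} introduces the axioms for SD-graphs and
verifies them. In Section~\ref{sec:universe} we build a universe of
sets inside any of their models. Section~\ref{sec:axiomatisation}
contains the two axiomatisation theorems; its second half, on
D-graphs, does not depend on Section~\ref{sec:universe}.

\section{Small sets in multigraphs}
\label{sec:small}

\subsection{Membership graphs}

The theory $\ZFA$ consists of Extensionality, Pairing, Union, Power
Set, Infinity, Separation, Replacement, Choice (every set can be
well-ordered) and $\AFA$. To state the last axiom, call a set $X$ with
a binary relation $\to$ a \emph{digraph}, and call $y$ a \emph{child}
of $x$ if $x\to y$. A \emph{decoration} is a function $d$ on $X$ such
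that $d(x)=\{d(y)\mid x\to y\}$ for all $x$.
\begin{description}
\item[(AFA)] Every digraph has exactly one decoration.
\end{description}
A relation between two digraphs is a \emph{bisimulation} if, whenever
it relates $x$ to $x'$, each child of $x$ is related to a child of
$x'$, and each child of $x'$ to a child of $x$. We need three standard
facts, for which we refer to \cite{aczel88}.
\begin{description}
\item[(A1)] (Solution Lemma.) In $\ZFA$, given a set $Y$ and, for each
  $y\in Y$, a subset $J_y\subseteq Y$ and a set $P_y$, there is a
  function $f$ on $Y$ with $f(y)=\{f(y')\mid y'\in J_y\}\cup P_y$.
\item[(A2)] In $\ZFA$, points of two digraphs receive the same set
  under the decorations if and only if some bisimulation relates them.
\item[(A3)] The well-founded sets of a model $M$ of $\ZFA$ form a
  model $\WF(M)$ of $\ZFC$. The pointed digraphs of a model $N$ of
  $\ZFC$, modulo bisimilarity, form a model $N^+$ of $\ZFA$, and
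  $\WF(N^+)\cong N$.
\end{description}
By Choice, every digraph in $M$ is isomorphic to one on an ordinal.
Hence we also have $\WF(M)^+\cong M$. Models need not be countable or
standard.

\begin{definition}
  A \emph{multigraph} is a structure with two symmetric relations $S$
  and $D$, such that $D(x,y)$ implies $S(x,y)$, and $S(x,x)$ implies
  $D(x,x)$. The \emph{SD-graph} $M_{SD}$ of a model $M$ of $\ZFA$ is
  the multigraph on the elements of $M$ given by
  \[S(x,y)\iff x\in y\lor y\in x,\qquad
    D(x,y)\iff x\in y\land y\in x.\]
  The \emph{D-graph} $M_D$ is its reduct to $D$.
\end{definition}

Paths, distances and neighbours always refer to $D$. We write $N(a)$
for the set of neighbours of $a$. For a natural number $r$ and a tuple
$\bar a$, the \emph{ball} $B_r(\bar a)$ consists of the vertices at
distance at most $r$ from some entry of $\bar a$. A \emph{star} is a
loopless multigraph with $S=D$, whose edges join one vertex, the
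centre, to each of the others, the leaves.

The neighbours of a set are among its elements. Therefore every ball
of $M_{SD}$ is a set of $M$, and so is every relation between balls
which is definable in $M_{SD}$. In the other direction, we have the
following lemma. It combines the constructions used for single edges
in \cite{adamdaycameron21} and for double edges in
\cite{adamdayhowemennuni23}.

\begin{lemma}[$\ZFA$]\label{lem:realise}
  Let $X$ be a set, let $H$ be a multigraph on a set $Y$, and let
  $Q\subseteq X\times Y$. Then there is an injective function $f$ on
  $Y$ such that:
  \begin{enumerate}
  \item $f$ is an isomorphism of $H$ onto $f[Y]$, with the relations
    $S$ and $D$ that come from membership;
  \item $f[Y]$ is disjoint from $X$, and contains all neighbours of
    its elements;
  \item for $x\in X$ and $y\in Y$, we have $S(x,f(y))$ if and only if
    $Q(x,y)$.
  \end{enumerate}
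\end{lemma}

\begin{proof}
  Take a transitive set $T\supseteq X$, and pairwise distinct nonzero
  ordinals $\alpha_y\notin T$, for $y\in Y$. The \emph{tag}
  $t_y=\{\alpha_y\}$ is neither an ordinal nor an element of $T$. Put
  \[J_y=\{y'\in Y\mid D^H(y,y')\lor(S^H(y,y')\land\alpha_{y'}<\alpha_y)\},\]
  and use {\bf (A1)} to solve the equations
  \[f(y)=\{f(y')\mid y'\in J_y\}\cup\{x\in X\mid Q(x,y)\}\cup\{t_y\}.\]
  Since $t_y\in f(y)$, the set $f(y)$ is not an element of $T$, not an
  ordinal and not a tag. So the values of $f$, the elements of $X$ and
  the tags form three disjoint sets. It follows that $t_y\in f(y')$
  only if $y=y'$, whence $f$ is injective. It also follows that
  $f(y')\in f(y)$ if and only if $y'\in J_y$, and this gives 1. For
  $x\in X$, we have $x\in f(y)$ if and only if $Q(x,y)$, while $f(y)$
  belongs to no element of $X$ and to no tag. This gives 2 and 3.
\end{proof}

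\subsection{Axioms for SD-graphs}

A single vertex $c$ of a multigraph determines a binary relation on
all vertices, by the formula
\[R_c(x,y)\iff\exists p\,\exists q\,
  \bigl(D(c,p)\land D(p,q)\land q\neq c\land S(p,x)\land S(q,y)\bigr).\]
We shall only use restrictions of $R_c$ to balls. The \emph{trace} of
a vertex $v$ on a set $X$ is $\{x\in X\mid S(v,x)\}$. Throughout,
``definable'' means definable with parameters.

The theory $\TSD$, in the language $\{S,D\}$, consists of the axioms
for multigraphs and the following statements. The first two and the
last are schemes: they have one instance for each choice of the
numbers $r$ and $s$, the length of $\bar a$, and the defining
formulas, with all parameters universally quantified.
\begin{description}
\item[(Comp)] For every definable binary relation $\rho$ on
  $B_r(\bar a)$, there is a vertex $c$ such that $R_c$ agrees with
  $\rho$ on $B_r(\bar a)$.
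\item[(Ext)] Let $X=B_r(\bar a)$. Let $H$ be a definable multigraph on
  a subset $Y$ of $X$, all of whose vertices are at distance at most
  $s$, in $H$, from $y_0\in Y$. Let $Q\subseteq X\times Y$ be
  definable. Then there are $b$ and $c$ such that:
  \begin{enumerate}
  \item $R_c\cap(Y\times B_s(b))$ is an isomorphism $f$ of $H$ onto
    $B_s(b)$, with $f(y_0)=b$;
  \item $B_s(b)$ is disjoint from $X$, and $B_{s+1}(b)=B_s(b)$;
  \item for $x\in X$ and $y\in Y$, we have $S(x,f(y))$ if and only if
    $Q(x,y)$.
  \end{enumerate}
\item[(WO)] For every $a$ there is a $c$ such that $R_c$ is a strict
  linear order on $N(a)$, in which every nonempty trace on $N(a)$ has
  a least element.
\item[(Inf)] There are $a$ and $c$ as in {\bf (WO)} such that $N(a)$
  is nonempty and has no largest element.
\item[(Pow)] For every $a$ there is a $b$ such that every trace on
  $N(a)$ is the trace of an element of $N(b)$.
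\item[(Bd)] If $\forall x\in N(a)\,\exists u\,\phi(x,u)$, then there
  is a $b$ with the following property: for each $x\in N(a)$ there are
  $u$ and $c$ such that $\phi(x,u)$ holds and
  $R_c\cap(N(u)\times N(b))$ is an injection of $N(u)$ into $N(b)$.
\end{description}
In {\bf (Ext)}, the relations of $H$ are arbitrary definable ones, and
need not be those of the ambient multigraph. Notice also that
{\bf (Bd)} bounds the degrees of the witnesses, rather than collecting
the witnesses in a ball.

\begin{proposition}\label{prop:sound}
  Let $M$ be a model of $\ZFA$. Every binary relation $\rho$ of $M$ on
  a set $X$ of $M$ is the restriction to $X$ of some $R_c$. Moreover,
  $M_{SD}$ is a model of $\TSD$.
\end{proposition}

\begin{proof}
  We argue in $M$. Let $H$ be the tree, with $S=D$, that consists of a
  root $o$ and a path $o,p_{xy},q_{xy}$ for each $(x,y)\in\rho$. Let
  $Q$ consist of the pairs $(x,p_{xy})$ and $(y,q_{xy})$. Apply
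  Lemma~\ref{lem:realise}, and put $c=f(o)$. The pairs $(p,q)$ with
  $D(c,p)$, $D(p,q)$ and $q\neq c$ are exactly the pairs
  $(f(p_{xy}),f(q_{xy}))$, and the traces of these two vertices on $X$
  are $\{x\}$ and $\{y\}$. Hence $R_c$ agrees with $\rho$ on $X$.

  This proves the first claim, and with it {\bf (Comp)}. For
  {\bf (Ext)}, take $f$ from Lemma~\ref{lem:realise} and put
  $b=f(y_0)$. Then $f[Y]=B_s(b)=B_{s+1}(b)$, and $f$ is coded by some
  $c$, by the first claim. That claim and Choice give {\bf (WO)}, and
  realising a star with $\omega$ leaves gives {\bf (Inf)}. For
  {\bf (Pow)}, realise a star whose leaves are the subsets of
  $X=N(a)$, with membership as $Q$, and let $b$ be its centre.

  Finally, under the hypothesis of {\bf (Bd)}, let $\kappa_x$ be the
  least cardinality of a set $N(u)$ with $\phi(x,u)$. By Replacement,
  the $\kappa_x$ are bounded by a cardinal $\kappa$. The centre of a
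  realised star with $\kappa$ leaves is the required $b$.
\end{proof}

From now on, $G$ will denote an arbitrary model of $\TSD$.

\begin{definition}
  A subset of $G$ is \emph{small} if it is definable and contained in
  a ball $B_r(\bar a)$.
\end{definition}

Finite sets are small, and so are finite unions and definable subsets
of small sets. The next lemma allows us to move a small set onto a
neighbourhood, where the last four axioms apply.

\begin{lemma}\label{lem:small}
  Let $X$ and $Z$ be small sets.
  \begin{enumerate}
  \item Every definable subset of $X$ is the trace on $X$ of a vertex
    outside $X$.
  \item There is a definable bijection of $X$ onto a set $N(b)$ which
    is disjoint from $Z$.
  \item $X$ has a definable well-order, i.e.\ a definable strict
    linear order in which every nonempty definable subset has a least
    element.
  \end{enumerate}
\end{lemma}

\begin{proof}
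  For 1, apply {\bf (Ext)} to a nonempty ball containing $X$, with
  $s=0$ and with $H$ a single vertex without loops. For 2, use 1 to
  find $y_0\notin X$. Apply {\bf (Ext)} to a ball containing
  $X\cup Z\cup\{y_0\}$, with $s=1$, $Q=\emptyset$, and $H$ the star
  with centre $y_0$ and set of leaves $X$. Item 3 follows from 1, 2
  and {\bf (WO)}.
\end{proof}

In particular, we can adjoin a new point to a small set, and we can
form the disjoint sum of two small sets.

\section{The universe of a multigraph as a model of AFA}
\label{sec:universe}

A \emph{small digraph} in $G$ is a small set with a definable binary
relation; these play the role of the small coalgebras. Two pointed
small digraphs are \emph{bisimilar} if their points are related by a
definable bisimulation. This is an equivalence relation, since
identities, converses and composites of definable bisimulations are
again such.

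\begin{definition}
  The \emph{universe} $V(G)$ is the set of bisimilarity classes of
  pointed small digraphs. We write $[x]_X$, or just $[x]$, for the
  class of the digraph $X$ with point $x$. We put $s\ep[x]_X$ if
  $s=[y]_X$ for some child $y$ of $x$.
\end{definition}

By the definition of bisimulation, the relation $\epsilon$ does not
depend on the representative. We call $\{t\mid t\ep s\}$ the
\emph{extension} of $s$.

The structure $V=V(G)$ is interpreted in $G$, by parameter-free
formulas that do not depend on $G$. Indeed, by Lemma~\ref{lem:small}
and {\bf (Comp)}, every pointed small digraph is definably isomorphic
to one of the form $(N(a),R_c,x)$, which we represent by the triple
$(a,c,x)$. By {\bf (Comp)} again, the triples $(a,c,x)$ and
$(a',c',x')$ are bisimilar if and only if, for some vertex $e$, the
relation $R_e\cap(N(a)\times N(a'))$ is a bisimulation containing
$(x,x')$. This is a first-order condition, and $\epsilon$ is then
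first-order too.

It therefore makes sense to speak of definable subclasses of $V$, and
of definable maps between $G$ and $V$. Here and below, definability is
always meant in $G$. For each small digraph $X$, the map
$x\mapsto[x]_X$ is definable.

\begin{theorem}\label{thm:universe}
  If $G$ is a model of $\TSD$, then $V(G)$ is a model of $\ZFA$.
\end{theorem}

We prepare the proof with three lemmas. The first says that $V$ is a
fixpoint of the powerclass operation. Call a subclass of $V$
\emph{pictured} if it is contained in $\{[x]_X\mid x\in X\}$ for a
single small digraph $X$.

\begin{lemma}\label{lem:fixpoint}
  Distinct elements of $V$ have distinct extensions. A subclass of $V$
  is the extension of an element if and only if it is definable and
  pictured.
\end{lemma}

\begin{proof}
  If $[x]_X$ and $[x']_{X'}$ have the same extension, then
  \[\{(x,x')\}\cup\{(y,y')\in X\times X'\mid[y]_X=[y']_{X'}\}\]
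  is a definable bisimulation, so that $[x]_X=[x']_{X'}$.

  Extensions are clearly definable and pictured. Conversely, let $P$
  be definable and pictured by $X$. Adjoin to $X$ a new point $*$,
  whose children are the $x\in X$ with $[x]_X\in P$. The inclusion of
  $X$ is a bisimulation, so the old points keep their classes. Hence
  $[*]$ has extension $P$.
\end{proof}

\begin{lemma}\label{lem:zermelo}
  $V$ satisfies Extensionality, Pairing, Union, Power Set and
  Infinity. It satisfies Separation for all definable subclasses.
\end{lemma}

\begin{proof}
  Extensionality and Separation are immediate from
  Lemma~\ref{lem:fixpoint}. For the other axioms, it suffices to
  picture the relevant definable class. A pair is pictured by the
  disjoint sum of two small digraphs. The elements of elements of
  $[x]_X$ are pictured by $X$.

  For Power Set, let $s=[x]_X$, where we may assume $X=N(a)$. Take $b$
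  as in {\bf (Pow)}. Adjoin to $X$ a disjoint copy of $N(b)$, and let
  the children of the copy $\hat p$ of $p$ be the elements of the
  trace of $p$ on $X$. If $t$ is a subset of $s$ in $V$, then
  $\{y\in X\mid[y]\ep t\}$ is definable. By Lemma~\ref{lem:small} and
  {\bf (Pow)}, it is the trace of some $p\in N(b)$. Then $[\hat p]$
  and $t$ have the same extension, so they are equal.

  For Infinity, take the order given by {\bf (Inf)}, which is a
  definable well-order by Lemma~\ref{lem:small}. Make it a digraph by
  putting $x\to y$ if $y<x$. The least point represents the empty set,
  and the successor of $x$ represents $[x]\cup\{[x]\}$. So the class
  of all $[x]$ is the extension of an inductive set.
\end{proof}

In particular, $V$ has ordered pairs and cartesian products. We can
now pass freely between small sets of $G$ and elements of $V$.

\begin{lemma}\label{lem:transfer}
  Every small set is in definable bijection with the extension of an
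  element of $V$, and conversely. Under such bijections, the definable
  relations between small sets correspond exactly to the relations in
  $V$ between the associated elements.
\end{lemma}

\begin{proof}
  Give a small set $X$ a definable well-order, and put $x\to y$ if
  $y<x$. We claim that $x\mapsto[x]$ is injective. If not, let $x$ be
  least such that $[x]=[y]$ for some $y<x$. Then $[y]\ep[x]=[y]$, so
  that $[y]=[z]$ for some $z<y$, against the minimality of $x$. The
  image is definable and pictured, hence an extension.

  Conversely, given $[x]_X$, fix a definable well-order of $X$. Let
  $Y$ consist of those children of $x$ which are least among the
  children in their bisimilarity class. Then $y\mapsto[y]$ maps $Y$
  bijectively onto the extension of $[x]$.

  The last assertion follows from the existence of products in $V$ and
  Separation for definable subclasses.
\end{proof}

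\begin{proof}[Proof of Theorem~\ref{thm:universe}]
  It remains to check Choice, $\AFA$ and Replacement. Choice follows
  from Lemma~\ref{lem:transfer}, since small sets have definable
  well-orders.

  For $\AFA$, use Lemma~\ref{lem:transfer} to identify a given digraph
  of $V$ with a small digraph $X$. The map $x\mapsto[x]_X$ is
  definable and has pictured range, so it is a function in $V$. It is
  a decoration, by the definition of $\epsilon$. Let $d$ be any
  decoration in $V$, and let $X'$ picture its range. Consider the
  definable relation
  \[\{(x,x')\in X\times X'\mid d(x)=[x']_{X'}\}.\]
  Every $x$ is related to some $x'$. If $x$ and $x'$ are related, then
  the sets $d(y)$, for $x\to y$, are exactly the sets $[y']$, for
  $x'\to y'$. So the relation is a bisimulation, and
  $d(x)=[x']_{X'}=[x]_X$.

  Instead of Replacement, we prove Collection, which implies it in the
  presence of Separation. Suppose that
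  $\forall t\ep s\,\exists w\,\theta(t,w)$ holds in $V$. Fix a
  definable bijection $\beta$ from some $N(a)$ onto the extension of
  $s$. Let $\phi(x,u)$ say that some $w$ with $\theta(\beta(x),w)$ is
  represented by a triple of the form $(u,c,y)$. Take $b$ as in
  {\bf (Bd)}. We can transport a digraph along an injection
  $N(u)\to N(b)$, leaving the remaining points isolated, without
  changing the classes of its points. Hence each $t\ep s$ has a
  witness represented in a small digraph on the one set $N(b)$.

  Let $m\in V$ correspond to $N(b)$. In $V$, form the sum of all
  digraphs on $m$: its points are the pairs $(e,i)$ with
  $e\subseteq m\times m$ and $i\ep m$, and $(e,i)\to(e,j)$ when
  $(i,j)\ep e$. Let $d$ be its decoration. By
  Lemma~\ref{lem:transfer}, every small digraph on $N(b)$ corresponds
  to one of the summands. By the previous paragraph on $\AFA$, the
  restriction of $d$ to that summand sends each point to its class. So
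  the range of $d$ contains a witness for each $t\ep s$.
\end{proof}

When $G$ comes from a model of set theory, the construction gives that
model back.

\begin{theorem}\label{thm:reconstruct}
  For every model $M$ of $\ZFA$, we have $V(M_{SD})\cong M$.
\end{theorem}

\begin{proof}
  The small sets of $M_{SD}$ are sets of $M$. By
  Proposition~\ref{prop:sound}, the definable relations between them
  are exactly the relations of $M$. So a small digraph $X$ is a
  digraph of $M$, and it has a decoration $d_X$ there. By {\bf (A2)},
  the assignment $[x]_X\mapsto d_X(x)$ is well defined and injective.
  The defining equation of a decoration then shows that it preserves
  and reflects membership.

  To see that it is onto, let $w$ be a set of $M$, and let $T$ be a
  transitive set with $w\in T$. By Lemma~\ref{lem:realise}, there is
  in $M$ a bijection $f$ of $T$ onto the leaves of a star. Put
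  $f(t)\to f(t')$ if $t'\in t$. This is a small digraph, its
  decoration is $f^{-1}$, and so $[f(w)]$ is sent to $w$.
\end{proof}

\begin{corollary}
  Two models of $\ZFA$ have isomorphic SD-graphs if and only if they
  are isomorphic. They have elementarily equivalent SD-graphs if and
  only if they are elementarily equivalent.
\end{corollary}

\begin{proof}
  Each of $M$ and $M_{SD}$ is interpreted in the other, by
  parameter-free formulas that do not depend on $M$.
\end{proof}

\section{Axiomatisation theorems}
\label{sec:axiomatisation}

In this section, we show that our list of axioms for SD-graphs is
complete, and we read off the completions. We then turn to D-graphs,
for which a different list is needed.

\subsection{SD-graphs}

\begin{theorem}\label{thm:sd}
  Every model $G$ of $\TSD$ is elementarily equivalent to the SD-graph
  of $V(G)$. Consequently, a sentence holds in the SD-graphs of all
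  models of $\ZFA$ if and only if it is provable in $\TSD$.
\end{theorem}

The proof is a back-and-forth argument with shrinking balls, of the
kind familiar from locality theorems \cite{gaifman82}. In the usual
setting, distant balls are not connected at all. Here they may be
joined by single edges in any pattern, and this is what the relation
$Q$ in {\bf (Ext)} and in Lemma~\ref{lem:realise} takes care of.

Write $M=V(G)$ and $G'=M_{SD}$. Since $G'$ is interpreted in $G$, we
can speak of definable maps from $G$ to $G'$. Put $r_0=0$ and
$r_{k+1}=3r_k+1$. For tuples $\bar a$ in $G$ and $\bar b$ in $G'$,
write $\bar a\sim_k\bar b$ if there is a definable isomorphism of
multigraphs $B_{r_k}(\bar a)\to B_{r_k}(\bar b)$ that sends $\bar a$
to $\bar b$.

\begin{lemma}\label{lem:game}
  Suppose $\bar a\sim_{k+1}\bar b$. Then for every $a\in G$ there is a
  $b\in G'$ with $\bar aa\sim_k\bar bb$, and for every $b\in G'$ there
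  is an $a\in G$ with $\bar aa\sim_k\bar bb$.
\end{lemma}

\begin{proof}
  Put $r=r_k$, and let $h:B_{3r+1}(\bar a)\to B_{3r+1}(\bar b)$ be the
  given isomorphism. For $j\le3r+1$, it maps $B_j(\bar a)$ onto
  $B_j(\bar b)$.

  If $a\in B_{2r+1}(\bar a)$, take $b=h(a)$. Paths of length at most
  $r$ starting from $a$, or from $b$, stay within the domain, or the
  range, of $h$. So $h$ restricts to an isomorphism of $B_r(\bar aa)$
  onto $B_r(\bar bb)$. The case $b\in B_{2r+1}(\bar b)$ is symmetric.

  Suppose next that $a\notin B_{2r+1}(\bar a)$. Then $B_r(a)$ and
  $B_r(\bar a)$ are disjoint, and no $D$-edge joins them. By
  Lemma~\ref{lem:transfer}, we can identify the multigraph $B_r(a)$
  definably with a multigraph $H$ in $M$. The ball $X=B_r(\bar b)$ is
  a set of $M$. The relation
  \[Q=\{(h(x),y)\mid x\in B_r(\bar a),\ y\in B_r(a),\ S(x,y)\}\]
  is definable, so it belongs to $M$ as well. By
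  Theorem~\ref{thm:universe}, we may apply Lemma~\ref{lem:realise}
  inside $M$. Let $f$ be the resulting function, which is definable
  because it is an element of $M$, and put $b=f(a)$. The range of $f$
  is closed under neighbours, and all its points are within distance
  $r$ of $b$. Hence it equals $B_r(b)$. It is disjoint from $X$, and
  no $D$-edge joins it to $X$. By the choice of $Q$, the union of $f$
  with the restriction of $h$ to $B_r(\bar a)$ is an isomorphism
  $B_r(\bar aa)\to B_r(\bar bb)$.

  Finally, suppose that $b\notin B_{2r+1}(\bar b)$. The ball $B_r(b)$
  is a set of $M$. By Lemma~\ref{lem:transfer}, there are a definable
  multigraph $H$ on a small set $Y$ and a definable isomorphism
  $g:H\to B_r(b)$. Choose a ball $X$ of $G$ containing both $Y$ and
  $B_r(\bar a)$, and put
  \[Q=\{(x,y)\mid x\in B_r(\bar a),\ y\in Y,\ S(h(x),g(y))\}.\]
  Apply {\bf (Ext)} with $s=r$ and $y_0=g^{-1}(b)$. We get a vertex
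  $a$ and a definable isomorphism $f:H\to B_r(a)$, whose range is
  disjoint from $X$ and closed under neighbours. The union of
  $g\circ f^{-1}$ with the restriction of $h$ to $B_r(\bar a)$ is the
  required isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sd}]
  Tuples related by $\sim_0$ satisfy the same atomic formulas. By
  Lemma~\ref{lem:game} and induction, tuples related by $\sim_k$
  satisfy the same formulas of quantifier rank at most $k$. The empty
  tuples are related by every $\sim_k$, and so $G\equiv G'$. The
  second claim now follows from Proposition~\ref{prop:sound},
  Theorem~\ref{thm:universe} and the completeness theorem.
\end{proof}

For a theory $U$ in the language of set theory, let $\TSD[U]$ be
$\TSD$ together with the sentences saying that $\WF(V(G))$ satisfies
the members of $U$.

\begin{corollary}\label{cor:completions}
  The assignment $U\mapsto\TSD[U]$ is a bijection between the
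  completions of $\ZFC$ and the completions of the theory of
  SD-graphs.
\end{corollary}

\begin{proof}
  Let $U$ be a completion of $\ZFC$. If $N$ is a model of $U$, then
  $(N^+)_{SD}$ is a model of $\TSD[U]$, by {\bf (A3)} and
  Theorem~\ref{thm:reconstruct}. If $G_1$ and $G_2$ are models of
  $\TSD[U]$, then $V(G_1)\equiv V(G_2)$, because
  $V(G_i)\cong\WF(V(G_i))^+$. Theorem~\ref{thm:sd} then gives
  $G_1\equiv G_2$. So $\TSD[U]$ is consistent and complete. Lastly, a
  model $G$ of $\TSD$ satisfies $\TSD[U]$ for exactly one completion
  $U$, namely the theory of $\WF(V(G))$.
\end{proof}

\begin{remark}
  Although $M_{SD}$ interprets $M$, it does not define the membership
  relation on its own vertices, even with parameters. The proof of
  Lemma~\ref{lem:game} works equally well between $M_{SD}$ and itself,
  using isomorphisms that belong to $M$, and Lemma~\ref{lem:realise}
  in both directions. Given parameters $\bar c$ and a number $k$,
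  realise a single edge $\{u,v\}$ with $X=B_{r_k}(\bar c)$ and
  $Q=\emptyset$. Exactly one of $u\in v$ and $v\in u$ holds. However,
  exchanging $u$ and $v$ is an automorphism of $B_{r_k}(\bar cuv)$, so
  no formula of quantifier rank $k$ over $\bar c$ can tell which.
\end{remark}

\subsection{D-graphs}

In this subsection, a \emph{graph} is a nonempty set with a symmetric
relation $D$, loops being allowed. Without single edges there is no
coding of subsets, and set theory will enter the axioms only through
its finite fragments. We need three translations of sentences.

For a sentence $\phi$ about graphs, $\mu\phi$ says that some $N(a)$ is
nonempty and, as an induced subgraph, satisfies $\phi$. Also,
$\Mod(\phi)$ is the sentence of set theory saying that there are a
nonempty set $u$ and a set $e$ such that the relation $(x,y)\in e$ is
symmetric on $u$ and satisfies $\phi$ there. Satisfaction is expressed
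by relativising the quantifiers of $\phi$. Thus, in any structure for
the language of set theory, witnesses for $\Mod(\phi)$ define a graph
satisfying $\phi$. For a model $M$ of $\ZFA$, we have
\begin{equation}\label{eq:mu}
  M_D\models\mu\phi\iff M\models\Mod(\phi)\iff\WF(M)\models\Mod(\phi).
\end{equation}
Indeed, each $N(a)$ is a set of $M$. Conversely, we can add to any
graph of $M$ a new loopless vertex adjacent to all the old ones, and
apply Lemma~\ref{lem:realise} with $S=D$ and $X=\emptyset$. The second
equivalence holds by Choice.

For the third translation, we \emph{extract} a digraph from a graph,
as follows. Its points are the vertices with loops. We put $x\to y$ if
there are loopless vertices $p$, $q$ and $t$, with $p\ne t$, such that
\[D(x,p)\land D(p,q)\land D(q,y)\land D(q,t).\]
Every nonempty digraph arises in this way. To see this, put a loop at
each of its points and, for each arrow $x\to y$, add three new
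vertices $p,q,t$ with the four displayed edges. Among the new
vertices, only the $q$'s have two loopless neighbours, and the $t$'s
have no neighbour with a loop. So no other arrows are extracted.

For a sentence $\theta$ of set theory, let $\Diamond\theta$ say that
the digraph extracted from some $N(a)$ is nonempty and satisfies
$\theta$, when $y\in x$ is read as $x\to y$. By the construction just
given and \eqref{eq:mu},
\begin{equation}\label{eq:diamond}
  M_D\models\Diamond\theta\iff
  \text{some structure in $M$ satisfies $\theta$}.
\end{equation}

A formula $\psi(\bar x)$, with $\bar x$ nonempty, is \emph{$r$-local}
if its quantifiers are restricted to $B_r(\bar x)$. A sentence
$\exists\bar x\,\psi(\bar x)$ with $\psi$ local will be called
\emph{existential local}. A \emph{basic local sentence} says, for some
$m\geq1$ and some $r$-local $\psi(x)$, that there are $m$ vertices
satisfying $\psi$, at mutual distances greater than $2r$. Gaifman's
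theorem \cite{gaifman82} states that every sentence about graphs is
equivalent to a Boolean combination of basic local sentences.

The theory $\TD$ consists of the symmetry of $D$ and three schemes.
\begin{description}
\item[(Rep)] If $\mu(\exists x\,\psi(x))$, then there are $m$ vertices
  satisfying $\psi$, at mutual distances greater than $2r$. Here
  $\psi$ is $r$-local and $m\geq1$.
\item[(Up)] $\sigma\rightarrow\Diamond(\zeta\land\Mod(\sigma))$, where
  $\sigma$ is existential local and $\zeta$ is a finite conjunction of
  axioms of $\ZFC$.
\item[(Down)] $\Diamond\Mod(\phi)\rightarrow\mu\phi$, where $\phi$ is
  any sentence about graphs.
\end{description}

\begin{theorem}\label{thm:d}
  A graph is a model of $\TD$ if and only if it is elementarily
  equivalent to the D-graph of a model of $\ZFA$.
\end{theorem}

\begin{proof}
  We first verify the axioms in $M_D$. If $\mu(\exists x\,\psi(x))$
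  holds, then $M$ contains a graph with a vertex satisfying $\psi$.
  Realising the disjoint sum of $m$ copies of it, by
  Lemma~\ref{lem:realise}, gives {\bf (Rep)}.

  If an existential local $\sigma$ holds in $M_D$, then it holds in a
  ball around its witnesses, which is a set of $M$. So $\Mod(\sigma)$
  holds in $M$, and hence in $\WF(M)$. By the reflection theorem of
  $\ZFC$, some $V_\alpha$ of $\WF(M)$ satisfies
  $\zeta\land\Mod(\sigma)$, and \eqref{eq:diamond} gives {\bf (Up)}.

  If $\Diamond\Mod(\phi)$ holds, then some structure in $M$ satisfies
  $\Mod(\phi)$. The graph that it defines is a graph in $M$ satisfying
  $\phi$, and \eqref{eq:mu} gives {\bf (Down)}.

  For the converse, we begin by deriving from $\TD$ a reduction which
  was obtained for actual D-graphs in \cite{adamdayhowemennuni23}. For
  existential local $\sigma$, the schemes {\bf (Up)} and {\bf (Down)}
  give
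  \[\sigma\rightarrow\Diamond\Mod(\sigma)\rightarrow\mu\sigma.\]
  Together with {\bf (Rep)}, this shows that every basic local
  sentence built from $\psi$ is equivalent to
  $\mu(\exists x\,\psi(x))$. By Gaifman's theorem, two models of $\TD$
  that agree on all sentences $\mu\phi$ are therefore elementarily
  equivalent.

  Now let $H$ be a model of $\TD$, and consider the theory
  \[U=\ZFC\cup\{\Mod(\phi)\mid H\models\mu\phi\}
        \cup\{\neg\Mod(\chi)\mid H\models\neg\mu\chi\}.\]
  We claim that it is consistent. Take a finite part of it, involving
  $\Mod(\phi_1),\dots,\Mod(\phi_n)$ and
  $\neg\Mod(\chi_1),\dots,\neg\Mod(\chi_l)$. The sentence
  \[\exists x\,(x=x)\land\mu\phi_1\land\dots\land\mu\phi_n\]
  holds in $H$, and it is logically equivalent to an existential local
  sentence $\sigma$, of radius $1$. As a neighbourhood in a graph is a
  set, $\ZFC$ proves $\Mod(\sigma)\rightarrow\Mod(\phi_i)$ for each
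  $i$. Let $\zeta$ include the axioms used in these proofs, and those
  in the given finite part of $U$.

  By {\bf (Up)}, we can extract from some neighbourhood in $H$ a
  structure $K$ satisfying $\zeta\land\Mod(\sigma)$. It satisfies each
  $\Mod(\phi_i)$. It cannot satisfy any $\Mod(\chi_j)$, for then $H$
  would satisfy $\Diamond\Mod(\chi_j)$, and hence $\mu\chi_j$ by
  {\bf (Down)}. So $K$ is a model of the finite part, which proves the
  claim.

  Let $N$ be a model of $U$, and put $M=N^+$. By {\bf (A3)} and
  \eqref{eq:mu}, the graphs $M_D$ and $H$ agree on all sentences
  $\mu\phi$. Both are models of $\TD$, and so $M_D\equiv H$.
\end{proof}

Elementary equivalence cannot be replaced by isomorphism here, since
some countable graphs are elementarily equivalent to D-graphs without
being D-graphs \cite{adamdayhowemennuni23}. However, the obstruction
disappears under a mild saturation hypothesis.

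\begin{corollary}
  Every countable recursively saturated model of $\TSD$ is the
  SD-graph of a model of $\ZFA$, which is unique up to isomorphism.
  Every countable recursively saturated model of $\TD$ is the D-graph
  of a model of $\ZFA$.
\end{corollary}

\begin{proof}
  A countable recursively saturated structure in a finite language can
  be expanded to a model of any recursive theory, in a larger finite
  language, that is consistent with its complete theory
  \cite[Chapter~15]{kaye91}. Apply this to the theory saying that a
  new relation $\in$ satisfies $\ZFA$ and induces the given edges. The
  required consistency is provided by Theorems~\ref{thm:sd}
  and~\ref{thm:d}, and uniqueness by Theorem~\ref{thm:reconstruct}.
\end{proof}

We close with two illustrations of what membership graphs do and do
not remember. By Theorem~\ref{thm:reconstruct}, there is a first-order
sentence about multigraphs which holds in $M_{SD}$ exactly when $M$
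satisfies the Continuum Hypothesis, and the same goes for any other
statement of set theory. No sentence about D-graphs can do this for
the Continuum Hypothesis, since the sentences $\Mod(\phi)$ are
equivalent to consistency statements, which forcing does not change.

On the other hand, the theory of the SD-graph does not record which
form of Anti-Foundation produced it. The proof of
Proposition~\ref{prop:sound} uses $\AFA$ only through the existence of
a solution to the equations in Lemma~\ref{lem:realise}. Those
equations describe an extensional digraph that end-extends a
transitive set, because the node $y$ is the only one with the child
$t_y$. They can therefore also be solved under Boffa's axiom
\cite[Chapter~5]{aczel88}, which says that such an extension can be
realised by sets, keeping the transitive set fixed. Hence the SD-graph
of a model of Boffa's set theory, with Choice, is a model of $\TSD$.
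By Theorem~\ref{thm:sd}, it is elementarily equivalent to the SD-graph
of a model of $\ZFA$.

\begin{thebibliography}{99}

\bibitem{aczel88}
P.~Aczel. \emph{Non-Well-Founded Sets}. CSLI Lecture Notes 14,
Stanford, 1988.

\bibitem{adamdaycameron21}
B.~Adam-Day and P.~J. Cameron. Undirecting membership in models of
Anti-Foundation. \emph{Aequationes Math.}, 95:393--400, 2021.

\bibitem{adamdayhowemennuni23}
B.~Adam-Day, J.~Howe and R.~Mennuni. On double-membership graphs of
models of Anti-Foundation. \emph{Bull. Symb. Log.}, 29:128--144, 2023.

\bibitem{vandenbergdemarchi07}
B.~van den Berg and F.~De Marchi. Models of non-well-founded sets via
an indexed final coalgebra theorem. \emph{J. Symb. Log.},
72:767--791, 2007.

\bibitem{cameron97}
P.~J. Cameron. The random graph. In \emph{The Mathematics of Paul
Erd\H{o}s II}, pages 333--351. Springer, 1997.

\bibitem{fortihonsell83}
M.~Forti and F.~Honsell. Set theory with free construction principles.
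\emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 10:493--522, 1983.

\bibitem{gaifman82}
H.~Gaifman. On local and non-local properties. In \emph{Proceedings of
the Herbrand Symposium, Logic Colloquium '81}, pages 105--135.
North-Holland, 1982.

\bibitem{joyalmoerdijk95}
A.~Joyal and I.~Moerdijk. \emph{Algebraic Set Theory}. London Math.
Soc. Lecture Note Series 220, Cambridge University Press, 1995.

\bibitem{kaye91}
R.~Kaye. \emph{Models of Peano Arithmetic}. Oxford Logic Guides 15,
Oxford University Press, 1991.

\bibitem{rieger57}
L.~Rieger. A contribution to G\"odel's axiomatic set theory, I.
\emph{Czechoslovak Math. J.}, 7:323--357, 1957.

\bibitem{shulman19}
M.~Shulman. Comparing material and structural set theories.
\emph{Ann. Pure Appl. Logic}, 170:465--504, 2019.

\end{thebibliography}

\end{document}
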